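\documentclass[a4paper,11pt,DIV=12,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setkomafont{sectioning}{\bfseries}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
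\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title{The leading coefficient in precise Laplace asymptotics for gPAM:\\
closed form and degenerate minimisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the leading term in the small-noise Laplace asymptotics of the
two-dimensional generalised Parabolic Anderson Model (gPAM). For a unique
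non-degenerate minimiser, and under restrictions on the time horizon and the
data, Klose expressed its coefficient through a Carleman--Fredholm determinant,
a trace, and a constant defined as the expectation of a renormalised random
quantity. We remove these restrictions, evaluate that constant, and obtain a
single Fredholm determinant of deterministic operators. The formula extends to
Morse--Bott manifolds of minimisers. For arbitrary minimisers, we reduce the
asymptotics to a finite-dimensional Laplace integral. Finally, we express the
determinant through the eigenvalues of the Hessian and one local integral.
\end{abstract}

\tableofcontents

\section{Introduction}

Friz and Klose~\cite{FK} proved precise Laplace asymptotics for gPAM on the
torus $\T^2=\R^2/\Z^2$, and Klose~\cite{Kl} then found a formula for the
leading coefficient. To state their results, fix $T>0$, $\eta\in(1/2,1)$,
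$u_0\in\CC^\eta$ and $g\in C_b^7(\R)$, and put $\CH:=L^2(\T^2)$ and
$\CX_T:=C_T\CC^\eta$. Let $\xi$ be spatial white noise, let
$\xi_\delta=\rho_\delta*\xi$ be its mollification, and let $\fc_\delta$ be
Hairer's renormalisation constants. By \cite[Thm.~1.11, Cor.~9.3]{Ha}, the
classical solutions of
\begin{equation}\label{eq:gpam}
(\partial_t-\Delta)u=g(u)\big[\eps\xi_\delta-\eps^2\fc_\delta\,g'(u)\big],
\qquad u(0)=u_0,
\end{equation}
have a limit $\hat u^\eps$ as $\delta\to0$, defined up to an explosion time
$T^\eps$. The convergence holds in probability in $C_t\CC^\eta$ on
$\{T^\eps>t\}$. If $T^\eps<\infty$, then $\hat u^\eps$ is unbounded in
$\CC^\eta$ on $[0,T^\eps)$.

For $h\in\CH$, let $w_h$ solve $(\partial_t-\Delta)w_h=g(w_h)h$ with
$w_h(0)=u_0$. Given $F:\CX_T\to\R$, set
\[
J(\eps):=\E\Big[\exp\Big(-\frac{F(\hat u^\eps)}{\eps^2}\Big)\one_{T^\eps>T}\Big],
\qquad
\FF(h):=F(w_h)+\frac12\norm{h}^2 .
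\]
We write $\FF_*:=\inf\FF$ and $\CM:=\{h\in\CH:\FF(h)=\FF_*\}$. When $F$ is
$C^2$ near $w_h$, the Hessian of $h\mapsto F(w_h)$ is a symmetric operator
$A_h$ on $\CH$.

\begin{theorem}[Friz--Klose, Klose]\label{thm:old}
Assume the following.
\begin{enumerate}[label=\textup{(H\arabic*)},itemsep=1pt]
\item $F$ is bounded and continuous.
\item $\CM$ consists of a single point $\sh$.
\item Near $w_\sh$, the functional $F$ has three bounded Fr\'echet derivatives.
\item $\Id+A_\sh$ is positive definite.
\end{enumerate}
\textup{(a)} \textup{\cite{FK}} There is a constant $a_0>0$ with
$J(\eps)=e^{-\FF_*/\eps^2}(a_0+o(1))$ as $\eps\to0$.

\noindent
\textup{(b)} \textup{\cite{Kl}} Suppose moreover that $\eta=1-5\kappa$ for a
sufficiently small $\kappa>0$, that $u_0\in\CC^{1+2\kappa}$, and that $T$ is
sufficiently small. Then
\begin{equation}\label{eq:klose}
a_0=e^{-\frac12[\Tr(A_\sh-\tilde A_\sh)+\lambda]}\,
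{\det}_2(\Id+A_\sh)^{-1/2}.
\end{equation}
Here $\tilde A_\sh$ is the operator in~\eqref{eq:split}, and $\lambda$ is the
expectation of $DF|_{w_\sh}$ applied to the renormalised solution of an
auxiliary singular stochastic PDE.
\end{theorem}

The constant $\lambda$ is not evaluated in~\cite{Kl}. Section~3.3 of that
article regards a closed form as unavailable and justifies a Monte Carlo
approximation instead.

\paragraph*{Main results.}
Our only standing assumption on $F$ is the following.
\begin{enumerate}[label=(A),leftmargin=3em]
\item $F$ is bounded and continuous on $\CX_T$, and of class $C^2$ on an open
set containing $\{w_h:h\in\CM\}$.
\end{enumerate}
Where stated, we also use the \emph{Morse--Bott condition}.
\begin{enumerate}[label=(MB),leftmargin=3em]
\item $\CM$ is a $C^1$ submanifold of $\CH$ of dimension $d\ge0$, without
boundary, and $T_h\CM=\ker(\Id+A_h)$ for every $h\in\CM$.
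\end{enumerate}
Hypotheses (H1)--(H4) imply (A) and (MB) with $d=0$. Our formulas involve
three deterministic objects.
\begin{itemize}[itemsep=4pt]
\item \emph{A mass.} There is a unique $m>0$ such that $G:=(m^2-\Delta)^{-1}$
satisfies\footnote{We have $\fc_\delta=\E[\xi_\delta\,(K*\xi_\delta)]$, where
$K$ is the time integral of a truncated heat kernel. Near the origin, $K$ and
the kernel of $G$ both equal $-\frac1{2\pi}\log|x|$ plus a continuous function.
Hence the limit in~\eqref{eq:mass} exists for every $m>0$. Up to an additive
constant, it equals
$\sum_n[(m^2+4\pi^2|n|^2)^{-1}-(1+4\pi^2|n|^2)^{-1}]$, which decreases
continuously and strictly from $+\infty$ to $-\infty$. We use no property of
$\fc_\delta$ other than~\eqref{eq:mass}.}
\begin{equation}\label{eq:mass}
\lim_{\delta\to0}\big(\scal{\rho_\delta,G\rho_\delta}-\fc_\delta\big)=0 .
\end{equation}
\item \emph{The adjoint state.} Let $v=S_hf$ solve
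$(\partial_t-\Delta-g'(w_h)h)v=f$ with $v(0)=0$. The adjoint state
$p_h\in L^1_T\CH$, constructed in Subsection~\ref{sec:det}, is characterised by
\begin{equation}\label{eq:adjoint}
\int_0^T\scal{p_h(t),f(t)}\dif t=DF|_{w_h}[S_hf],\qquad f\in L^\infty_T\CH .
\end{equation}
This is the weak form of a linear backward heat equation with source
$DF|_{w_h}$.
\item \emph{A potential.} With $L[V]:=\frac12(VG+GV)$, we set
\begin{equation}\label{eq:V}
V_h:=2\int_0^Tp_h(t)\,(gg')(w_h(t))\dif t\in\CH,\qquad L_h:=L[V_h].
\end{equation}
\end{itemize}
For an operator $H$ such that $H-\Id-L_h$ is trace class, we define
\[
\Det_h(H):=\det\big(He^{-L_h}\big),
\]
where $\det$ is the ordinary Fredholm determinant. Let $K_h$ be the orthogonal
projection onto $\ker(\Id+A_h)$.

\begin{theorem}\label{thm:main}
Let $T>0$, $\eta\in(1/2,1)$ and $u_0\in\CC^\eta$ be arbitrary, and
assume~\textup{(A)}.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=3pt]
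\item $\CM$ is non-empty and compact, and $A_h-L_h$ is trace class for every
$h\in\CM$.
\item If \textup{(MB)} holds, then
$J(\eps)=(2\pi\eps^2)^{-d/2}e^{-\FF_*/\eps^2}(a_0+o(1))$ with
\begin{equation}\label{eq:main}
a_0=\int_\CM\Det_h(\Id+A_h+K_h)^{-1/2}\,\vol(\mathrm dh)\in(0,\infty).
\end{equation}
Here $\vol$ is the volume induced by $\CH$, which is counting measure if $d=0$.
\item Under \textup{(H1)--(H4)} alone,
\[
a_0=\det\big((\Id+A_\sh)e^{-L_\sh}\big)^{-1/2}.
\]
Equivalently, \eqref{eq:klose} holds with
\begin{equation}\label{eq:lambda}
\lambda=\Tr(\tilde A_\sh-L_\sh)
=2\int_0^T\!\!\int_{\T^2}p_\sh\,g'(w_\sh)\,R_\sh\dif x\dif t,
\end{equation}
where $R_\sh$ is the deterministic function~\eqref{eq:R}. This is the constant
of Theorem~\ref{thm:old}\textup{(b)} whenever that result applies.
\end{enumerate}
\end{theorem}

The determinant in~\eqref{eq:main} depends only on the eigenvalues of $A_h$,
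the distribution of the values of $V_h$, and $m$. To say how, define
$\mu=\mu(m)>0$ by
\begin{equation}\label{eq:mu}
\sum_{n\in\Z^2:\ 4\pi^2|n|^2\le s}\frac1{m^2+4\pi^2|n|^2}
=\frac1{4\pi}\log\frac s\mu+o(1),\qquad s\to\infty .
\end{equation}
This constant exists by partial summation, since the sum has
$s/4\pi+O(\sqrt s)$ terms.

\begin{theorem}\label{thm:spectral}
Assume \textup{(A)}, let $h\in\CM$, and let $(\nu_j)$ be the eigenvalues of
$A_h$, counted with multiplicity. Then
\begin{equation}\label{eq:weyl}
\lim_{\tau\downarrow0}\tau\,\#\{j:\pm\nu_j>\tau\}
=\frac1{4\pi}\int_{\T^2}(V_h)_\pm\dif x .
\end{equation}
In particular, $A_h$ is trace class if and only if $V_h=0$. Moreover, with
$0\log0:=0$,
\begin{equation}\label{eq:spectral}
\Det_h(\Id+A_h+K_h)=\lim_{\tau\downarrow0}\,
\exp\Big(-\frac1{4\pi}\int_{\T^2}V_h\log\frac{|V_h|}{\mu\tau}\dif x\Big)
\prod_{|\nu_j|>\tau,\ \nu_j\ne-1}(1+\nu_j).
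\end{equation}
\end{theorem}

We deduce Theorem~\ref{thm:main}(ii) from a result that assumes nothing about
the shape of $\CM$ or the degeneracy of its points.

\begin{theorem}\label{thm:reduction}
Assume \textup{(A)}. Let $\Pi$ be the projection onto the Fourier modes
$|n|\le n_0$, let $N$ be its rank, and set $\Pi^\perp:=\Id-\Pi$ and
$A_h^\perp:=\Pi^\perp A_h\Pi^\perp$. If $n_0$ is large enough, then $\Pi\CM$
has a bounded open neighbourhood $U$ in $\Pi\CH$ with the following
properties. For $y\in U$, the functional $\FF$ has a unique minimiser $h(y)$ on
$y+\Pi^\perp\CH$. The function $f(y):=\FF(h(y))$ is $C^2$, and
\begin{equation}\label{eq:reduction}
J(\eps)=\frac{1+o(1)}{(2\pi\eps^2)^{N/2}}\int_Ua(y)\,e^{-f(y)/\eps^2}\dif y,
\qquad a(y):=\Det_{h(y)}\big(\Id+A^\perp_{h(y)}\big)^{-1/2}.
\end{equation}
The amplitude $a$ extends to a positive continuous function on $\bar U$.
\end{theorem}

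\begin{remark}[Symmetry breaking]
If $u_0$ is constant and $F$ is invariant under spatial translations, then so
is $\CM$. Hypothesis (H2) then forces the minimiser to be constant, so
Theorem~\ref{thm:old} excludes every such problem whose minimisers break the
symmetry. Theorem~\ref{thm:reduction} covers all of them, subject only to~(A).
\end{remark}

\begin{remark}[The potential]
First-order optimality reads $h=-\int_0^Tp_h\,g(w_h)\dif t$ for $h\in\CM$.
Hence $V_h=-2\gamma h$ if $g'\equiv\gamma$ on the range of $w_h$. In this
example, $A_h$ is not trace class unless $\gamma h=0$. Note also that the
product in~\eqref{eq:spectral} converges by itself when $\int V_h=0$. Even
then, it has to be corrected by the factor
$\exp(-\frac1{4\pi}\int V_h\log|V_h|)$.
\end{remark}

\begin{remark}[Scope]
Like~\cite{Kl}, this article concerns the leading term. Under (H1)--(H4) and
further smoothness, \cite{FK} also gives higher-order terms, which we do not
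extend to degenerate minimisers.
\end{remark}

\paragraph*{Previous work.}
The closest results are those of Theorem~\ref{thm:old}. The splitting
\eqref{eq:split} of the Hessian is taken from~\cite{Kl}. We also draw on the
following sources.
\begin{itemize}[itemsep=3pt]
\item The scheme of localising by large deviations, shifting, and expanding to
second order goes back to Azencott~\cite{Az} and Ben Arous~\cite{BA}. See
\cite{KS} for general Wiener functionals and \cite{IK} for rough paths.
Berglund, Di Ges\`u and Weber~\cite{BDW} showed how Wick renormalisation
produces a Carleman--Fredholm determinant in the Eyring--Kramers law for the
Allen--Cahn equation.
\item Ellis and Rosen~\cite{ER1,ER2} treated degenerate minima and manifolds of
minima for smooth functionals of a Gaussian variable, where no renormalisation
occurs. Schorlepp, Grafke and Grauer~\cite{SGG} computed prefactors with zero
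modes for sample path large deviations. Schorlepp and Grafke~\cite{SG} use
adjoint states to evaluate Ben Arous's formula numerically.
\item The change of variables in Subsection~\ref{sec:map} is that of
Doss~\cite{Do} and Sussmann~\cite{Su}. For $g(u)=u$, it becomes the exponential
transformation of Hairer and Labb\'e~\cite{HL}, whose enhanced noise we use.
\item Weyl laws for operators such as $L[V]$ belong to the theory of Birman and
Solomyak; see~\cite{Po,Ro}. What is new in~\eqref{eq:weyl} is that $A_h$ is of
this form up to a trace-class operator. Formula~\eqref{eq:spectral} needs the
constant term in the divergent sum of eigenvalues, which a Weyl law does not
determine. The idea that truncated eigenvalue sums are almost additive appears
in Kalton's work~\cite{Ka}.
\end{itemize}

\paragraph*{Our contribution.}
In~\cite{Kl}, the singular part $\tilde A_h$ of the Hessian is handled
probabilistically. We show that it equals $L_h$ up to a trace-class operator,
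and that the mollified trace of $L_h$ cancels the counterterm
of~\eqref{eq:gpam} in the limit. Our estimates need only $h\in\CH$. They
therefore bypass the improved regularity of the minimiser, which is the source
of the additional assumptions in Theorem~\ref{thm:old}(b).

To treat degenerate minimisers, we write $\hat u^\eps$ as a $C^2$ function on
an open subset of a \emph{linear} space of enhanced noises. Taylor expansions
are then uniform over compact sets of shifts, so we can integrate out the high
Fourier modes conditionally on the low ones. We do not use
Theorem~\ref{thm:old}, except to identify Klose's $\lambda$
with~\eqref{eq:lambda}.

\paragraph*{Structure of the article.}
Section~\ref{sec:hessian} is deterministic and computes $\Tr(A_h-L_h)$.
Section~\ref{sec:laplace} constructs the solution map and ends with the proofs
of Theorems~\ref{thm:reduction} and~\ref{thm:main}.
Section~\ref{sec:spectrum} proves Theorem~\ref{thm:spectral}. The standard
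results that we quote are stated in Appendix~\ref{app}.

\paragraph*{Notational conventions.}
\begin{itemize}[itemsep=2pt]
\item $\CC^\alpha$ is the closure of the smooth functions in
$B^\alpha_{\infty,\infty}(\T^2)$, with norm $\norm{\cdot}_\alpha$. The
parabolic H\"older space on $[0,T]\times\T^2$ is $\CC^\alpha_\fs$. We write
$C_TX:=C([0,T];X)$ and $L^r_TX:=L^r(0,T;X)$.
\item For functions, $\norm{\cdot}$ and $\scal{\cdot,\cdot}$ refer to $\CH$.
For operators, $\norm{\cdot}$ is the operator norm. The trace class is $\fS_1$
and the Hilbert--Schmidt class is $\fS_2$.
\item Functions are identified with multiplication operators, and symmetric
operators with bilinear forms. By $GV$ we mean the adjoint of $VG$.
\item $P_t=e^{t\Delta}$ has kernel $P_t(x-y)$, and
$\CP f(t):=\int_0^tP_{t-s}f(s)\dif s$.
\item The symbol $\lesssim$ hides constants that do not depend on the variables
being estimated.
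\end{itemize}

\paragraph*{Glossary.}
The following objects are introduced later and used repeatedly.
\begin{center}\small
\begin{tabular}{lll}
\toprule
Object & Meaning & Ref.\\
\midrule
$w_{h,c}$ & solution with noise $h$ and counterterm $c$ & \eqref{eq:whc}\\
$q_h$, $\tilde A_h$ & regular and singular part of $A_h$ & \eqref{eq:split}\\
$\bE$, $\Lambda$ & space of enhanced noises, lift of $\CH$ & \eqref{eq:lift}\\
$\Psi:O\to\CX_T$ & solution map & Prop.~\ref{prop:map}\\
$\Xi^\eps$ & enhancement of $\eps\xi$ & Lem.~\ref{lem:noise}\\
\bottomrule
\end{tabular}
\end{center}

\section{The renormalised trace of the Hessian}\label{sec:hessian}

This section shows that $A_h-L_h$ is trace class and computes its trace. The
point $h$ need not be a minimiser, which will matter in
Section~\ref{sec:laplace}.

\subsection{Deterministic gPAM and the adjoint state}\label{sec:det}

Fix $\alpha\in(\eta,1)$ and $r<\infty$ with $\frac{1+\alpha}2+\frac1r<1$. For
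$s,t\in(0,T]$, the Gaussian bounds on the heat kernel give
\[
\norm{P_tf}_{L^\infty}\lesssim t^{-\frac12}\norm f,\qquad
\norm{P_tf}_\alpha+s^{-\frac\alpha2}\norm{(P_{t+s}-P_t)f}_{L^\infty}
\lesssim t^{-\frac{1+\alpha}2}\norm f .
\]
By H\"older's inequality in time, it follows that
\begin{equation}\label{eq:schauder}
\CP:L^r_T\CH\to\CC^\alpha_\fs\hookrightarrow\CX_T\quad\text{is bounded.}
\end{equation}

\begin{lemma}\label{lem:det}
For all $h\in\CH$ and $c\in\R$, the equation
\begin{equation}\label{eq:whc}
w=P_\cdot u_0+\CP\big(g(w)h-c\,(gg')(w)\big)
\end{equation}
has a unique continuous solution $w_{h,c}$ on $[0,T]\times\T^2$. It belongs to
$\CC^\eta_\fs$, and $(h,c)\mapsto w_{h,c}\in\CX_T$ is $C^2$. The operator
$S_h:L^r_T\CH\to\CC^\alpha_\fs$ is bounded. At $c=0$, with $w=w_h=w_{h,0}$, we
have
\begin{gather*}
v_k:=D_hw[k]=S_h\big(g(w)k\big),\qquad
\partial_cw=-S_h\big((gg')(w)\big),\\
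D_h^2w[k,k]=S_h\big(g''(w)h\,v_k^2+2g'(w)v_kk\big).
\end{gather*}
\end{lemma}

\begin{proof}
Equip $C([0,T]\times\T^2)$ with the norm
$\sup_te^{-Mt}\norm{w(t)}_{L^\infty}$, where $M\ge1$. The right-hand side
of~\eqref{eq:whc} is globally Lipschitz in $w$, with constant
$\lesssim M^{-1/2}(\norm h+|c|)$. For large $M$ it is a contraction, and so is
$v\mapsto\CP(g'(w)hv+f)$. This gives $w_{h,c}$ and $S_h$. The implicit
function theorem shows that $w_{h,c}$ is $C^2$ in $(h,c)$ for the supremum
norm. Inserting the solutions into the right-hand sides of their equations and
using~\eqref{eq:schauder} gives the claims in the stronger norms. The formulas
follow by differentiating~\eqref{eq:whc}.
\end{proof}

For the rest of the section, fix $h\in\CH$ such that $F$ is $C^2$ near
$w:=w_h$. By the lemma, $f\mapsto DF|_w[S_hf]$ is a bounded functional on
$L^r_T\CH$. It is therefore represented as in~\eqref{eq:adjoint} by a unique
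\begin{equation}\label{eq:pint}
p_h\in L^{r'}_T\CH,\qquad r':=\frac r{r-1}>1 .
\end{equation}
The chain rule now gives Klose's splitting $A_h=q_h+\tilde A_h$ in the form
\begin{equation}\label{eq:split}
\begin{aligned}
q_h[k,k]&=D^2F|_w[v_k,v_k]
+\int_0^T\!\!\int_{\T^2}p_h\,g''(w)\,h\,v_k^2\dif x\dif t,\\
\tilde A_h[k,k]&=2\int_0^T\!\!\int_{\T^2}p_h\,g'(w)\,v_k\,k\dif x\dif t .
\end{aligned}
\end{equation}
Let $Z_t$ be the operator $k\mapsto v_k(t)$. It is bounded from $\CH$ to
$C(\T^2)$, uniformly in $t$. Hence it has a kernel $Z_t(x,y)$ with
$\sup_{t,x}\norm{Z_t(x,\cdot)}<\infty$.

\subsection{The regular part}

We use the argument behind Goodman's theorem~\cite{Kuo}. That theorem is
applied to the law of the noise in~\cite{Kl}. Here the argument is applied to
the linearised solution instead.

\begin{proposition}\label{prop:q}
The operator $q_h$ is trace class. For any orthonormal basis $(e_i)$ of $\CH$,
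\[
\Tr q_h=\sum_iD^2F|_w[v_{e_i},v_{e_i}]
+\int_0^T\!\!\int_{\T^2}\big(p_h\,g''(w)\,h\big)(t,x)\,
\norm{Z_t(x,\cdot)}^2\dif x\dif t .
\]
\end{proposition}

\begin{proof}
Since $p_hh$ is integrable, $q_h[k,k]=\mathfrak b[v_k,v_k]$ for a bounded
bilinear form $\mathfrak b$ on $\CX_T$. Let $e_1,\dots,e_n$ be orthonormal and
let $\gamma_i$ be independent standard Gaussians. The Gaussian field
$v:=\sum_i\gamma_iv_{e_i}$ vanishes at time $0$. For space-time points $z,z'$
at parabolic distance $|z-z'|_\fs$, Bessel's inequality and
Lemma~\ref{lem:det} give
\[
\E|v(z)-v(z')|^2\le\sup_{\norm k\le1}|v_k(z)-v_k(z')|^2
\lesssim|z-z'|_\fs^{2\alpha}.
\]
As $\alpha>\eta$, Kolmogorov's criterion yields $\E\norm v_{\CX_T}^2\le C$,
where $C$ depends neither on $n$ nor on the $e_i$. Choose signs $s_i=\pm1$ with
$s_iq_h[e_i,e_i]\ge0$. The family $(s_ie_i)$ is orthonormal too, so
\[
\sum_i|q_h[e_i,e_i]|
=\E\,\mathfrak b\Big[\sum_i\gamma_iv_{e_i},\sum_i\gamma_iv_{s_ie_i}\Big]
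\le C\norm{\mathfrak b}.
\]
Taking the $e_i$ in the positive, and then the negative, spectral subspace of
$q_h$ shows that $q_h\in\fS_1$. The trace formula follows from
$\sum_iv_{e_i}(t,x)^2=\norm{Z_t(x,\cdot)}^2$.
\end{proof}

\subsection{The singular part}

Put $\theta(t):=1+t^{-1/2}$, so that the $L^2$ norm of the heat kernel is
$\lesssim\theta(t)$ for all $t>0$.

\begin{lemma}\label{lem:schatten}
Let $a\in\CH$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item If $Z:\CH\to C(\T^2)$ is bounded, then
$\norm{aZ}_{\fS_2}\le\norm a\,\norm Z_{\CH\to L^\infty}$. In particular,
$L[a]\in\fS_2$.
\item We have $\norm{aP_t}_{\fS_2}\lesssim\theta(t)\norm a$ and
$\norm{aP_t}_{\fS_1}\lesssim\theta(t)^2\norm a$. For $b\in L^\infty$,
$\Tr(aP_tb)=P_t(0)\int ab$.
\item For $b\in\CC^\eta$, we have
$\norm{a[G,b]}_{\fS_1}\lesssim\norm a\norm b_\eta$ and $\Tr(a[G,b])=0$.
\item For every square $Q\subset\T^2$, we have $[G,\one_Q]\in\fS_1$.
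\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compute the $L^2$ norm of the kernel $a(x)Z(x,y)$. For (ii), apply (i)
and write $aP_tb=(aP_{t/2})(P_{t/2}b)$ as a product of two Hilbert--Schmidt
operators.

The kernel of $[P_t,b]$ is $P_t(x-y)(b(y)-b(x))$. Hence
$\norm{[P_t,b]}_{\CH\to L^\infty}\lesssim t^{\eta/2}\theta(t)\norm b_\eta$. By
(i) and the identity
\begin{equation}\label{eq:leibniz}
[P_{2t},b]=[P_t,b]P_t+P_t[P_t,b],
\end{equation}
we get
$\norm{a[P_t,b]}_{\fS_1}\lesssim t^{\eta/2}\theta(t)^2\norm a\norm b_\eta$. The
trace of $a[P_t,b]$ vanishes by (ii). Since
$G=\int_0^\infty e^{-m^2t}P_t\dif t$, this proves (iii).

For (iv), note that $\int|\one_Q(x+z)-\one_Q(x)|^2\dif x\lesssim|z|$. Therefore
$\norm{[P_t,\one_Q]}_{\fS_2}\lesssim t^{1/4}\theta(t)$, and \eqref{eq:leibniz}
gives $\norm{[P_t,\one_Q]}_{\fS_1}\lesssim t^{1/4}\theta(t)^2$. This is
integrable against $e^{-m^2t}\dif t$.
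\end{proof}

We now define the function that appears in~\eqref{eq:lambda}:
\begin{equation}\label{eq:R}
\begin{aligned}
R_h(t,x):={}&g(w(t,x))\int_0^\infty\big(\one_{s<t}-e^{-m^2s}\big)P_s(0)\dif s\\
&+\int_0^tP_{t-s}(0)\big[g(w(s,x))-g(w(t,x))\big]\dif s\\
&+\int_0^t\!\!\int_{\T^2}P_{t-s}(x-y)\,g'(w(s,y))\,h(y)\,Z_s(y,x)\dif y\dif s .
\end{aligned}
\end{equation}
The first term is $O(1+|\log t|)$ and the second is bounded, since
$w\in\CC^\eta_\fs$. The third is bounded in $\CH$ by the Cauchy--Schwarz
inequality in $y$.

\begin{proposition}\label{prop:singular}
The operator $\tilde A_h-L_h$ is trace class, and
\[
\Tr(\tilde A_h-L_h)=2\int_0^T\!\!\int_{\T^2}p_h\,g'(w)\,R_h\dif x\dif t .
\]
\end{proposition}

\begin{proof}
Write $a(t):=p_h(t)g'(w(t))$, $b(t):=g(w(t))$ and $\chi(t):=g'(w(t))h$. By
\eqref{eq:V} and~\eqref{eq:split},
\[
\tilde A_h-L_h=B+B^*,\qquad B:=\int_0^Ta(t)\big(Z_t-b(t)G\big)\dif t .
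\]
The mild equation for $v_k$ reads
$Z_t=\int_0^tP_{t-s}\big(b(s)+\chi(s)Z_s\big)\dif s$. Consequently,
\begin{equation}\label{eq:four}
\begin{aligned}
Z_t-b(t)G={}&[G,b(t)]
+\int_0^\infty\big(\one_{s<t}-e^{-m^2s}\big)P_s\,b(t)\dif s\\
&+\int_0^tP_{t-s}\big(b(s)-b(t)\big)\dif s+\int_0^tP_{t-s}\,\chi(s)Z_s\dif s .
\end{aligned}
\end{equation}
Multiply on the left by $a(t)$. By Lemma~\ref{lem:schatten} and
$b\in\CC^\eta_\fs$, the trace norms of the four terms are bounded by a multiple
of $\norm{a(t)}$ times, respectively,
\[
1,\qquad\int_0^\infty|\one_{s<t}-e^{-m^2s}|\,\theta(s)^2\dif s,\qquad
\int_0^ts^{\eta/2}\theta(s)^2\dif s,\qquad\norm h\int_0^t\theta(s)\dif s .
\]
For the last term, we used that $a(t)P_{t-s}$ and $\chi(s)Z_s$ are both
Hilbert--Schmidt. This is why $h\in\CH$ suffices. Altogether,
\[
\norm{a(t)(Z_t-b(t)G)}_{\fS_1}\lesssim\norm{p_h(t)}\,(1+|\log t|),
\]
which is integrable by~\eqref{eq:pint}. Thus all integrals converge in $\fS_1$
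and we may take traces under them. The first term of~\eqref{eq:four}
contributes zero by Lemma~\ref{lem:schatten}(iii). The next two give the first
two terms of~\eqref{eq:R}, by Lemma~\ref{lem:schatten}(ii). The last gives the
third term of~\eqref{eq:R}, because
$\Tr(B_1B_2)=\iint B_1(x,y)B_2(y,x)\dif x\dif y$ for $B_1,B_2\in\fS_2$.
\end{proof}

The two propositions show that $A_h-L_h\in\fS_1$, and so $A_h\in\fS_2$. We end
the section with two properties of $\Det_h$. It is well defined because
$(\Id+L_h)e^{-L_h}-\Id\in\fS_1$.

\begin{lemma}\label{lem:Det}
Let $B-L_h\in\fS_1$ and $H:=\Id+B$. Then
\[
\Det_h(H)={\det}_2(\Id+B)\,e^{\Tr(B-L_h)}.
\]
If $H$ is invertible and $H'-H\in\fS_1$, then
$\Det_h(H')=\det(H'H^{-1})\Det_h(H)$.
\end{lemma}

\begin{proof}
The derivative of $\Gamma(t):=e^{tB}e^{-tL_h}$ is $e^{tB}(B-L_h)e^{-tL_h}$,
which is continuous in $\fS_1$. Hence $\Gamma(t)-\Id\in\fS_1$, and the
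logarithmic derivative of $\det\Gamma$ is
$\Tr(\Gamma^{-1}\Gamma')=\Tr(B-L_h)$. Both claims now follow from
multiplicativity of the determinant, the first by writing
$He^{-L_h}=He^{-B}\,\Gamma(1)$.
\end{proof}

\section{Laplace asymptotics without non-degeneracy}\label{sec:laplace}

We first construct a $C^2$ solution map and the random input for it. We then
integrate out the high modes of the noise, and finally the low ones.

\subsection{A differentiable solution map}\label{sec:map}

From now on, $\kappa$ is a fixed number with
$0<\kappa<\min\{\eta/7,1-\eta\}$. Set
\begin{equation}\label{eq:lift}
\bE:=\CC^{1-\kappa}\times\CC^{-3\kappa},\qquad
\Lambda(h):=\big(Gh,|\nabla Gh|^2\big),
\end{equation}
and give $\bE$ the sum of the two norms. Choose $\ell<\infty$ so large that
$W^{1,\ell}\hookrightarrow\CC^{1-\kappa}$ and
$L^{\ell/2}\hookrightarrow\CC^{-3\kappa}$. The operator $G:\CH\to W^{1,\ell}$
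is compact. Hence $\Lambda:\CH\to\bE$ is a continuous quadratic polynomial
which maps weakly convergent sequences to convergent ones. We also have
\begin{equation}\label{eq:cross}
\norm{\nabla Gh\cdot\nabla X}_{-3\kappa}\lesssim\norm h\,\norm X_{1-\kappa}.
\end{equation}
Indeed, $\nabla Gh\in H^1\hookrightarrow B^{2\kappa}_{1/\kappa,\infty}$, so the
product lies in
$B^{-\kappa}_{1/\kappa,\infty}\hookrightarrow B^{-3\kappa}_{\infty,\infty}$ by
Proposition~\ref{prop:besov}.

\begin{proposition}\label{prop:map}
There are an open set $O\subset\bE$ and a $C^2$ map $\Psi:O\to\CX_T$ such that,
for all $h\in\CH$ and $c\in\R$,
\[
\Lambda(h)-(0,c)\in O\qquad\text{and}\qquad
\Psi\big(\Lambda(h)-(0,c)\big)=w_{h,c}.
\]
\end{proposition}

\begin{proof}
Let $\varphi(a,z)$ be the flow of $g$, so that $\partial_a\varphi=g(\varphi)$
and $\varphi(0,z)=z$. Then $\varphi\in C^7(\R^2)$, $\varphi_z>0$, and
$\varphi(-a,\cdot)$ is the inverse of $\varphi(a,\cdot)$. The functions
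\[
b_0:=\frac{m^2a\,g(\varphi)}{\varphi_z},\qquad
b_1:=\frac{(gg')(\varphi)}{\varphi_z},\qquad
b_2:=2g'(\varphi),\qquad b_3:=\frac{\varphi_{zz}}{\varphi_z}
\]
belong to $C^5(\R^2)$. For $(X,Y)\in\bE$, consider the equation
\begin{equation}\label{eq:z}
z=\Theta(z;X,Y):=P_\cdot\,\varphi(-X,u_0)+\CP\,\CN(z;X,Y),
\end{equation}
where
\[
\CN(z;X,Y):=b_0(X,z)+b_1(X,z)Y+b_2(X,z)\nabla X\cdot\nabla z
+b_3(X,z)|\nabla z|^2 .
\]

\emph{--- Step 1: The transformed equation.}
Put $\beta:=1+2\kappa$ and $\sigma:=(\beta-\eta)/2$. Let $\CZ$ be the Banach
space of all $z\in\CX_T\cap C((0,T];\CC^\beta)$ with finite norm $\sup_t|z|_t$,
where
\[
|z|_t:=\norm{z(t)}_\eta+t^\sigma\norm{z(t)}_\beta .
\]
Let $\CY$ be the space of all $f\in C((0,T];\CC^{-3\kappa})$ with finite norm
$\sup_tt^{2\sigma}\norm{f(t)}_{-3\kappa}$.

By Proposition~\ref{prop:besov}, the coefficients $b_i(X,z)\in\CX_T$ are $C^2$
functions of $(X,z)$. All products in $\CN$ are bounded multilinear maps,
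because $\nabla X\in\CC^{-\kappa}$, $\nabla z(t)\in\CC^{2\kappa}$ and
$\eta>3\kappa$. Hence $\CN:\CZ\times\bE\to\CY$ is $C^2$, and on bounded sets
\begin{equation}\label{eq:lip}
\norm{\CN(z;X,Y)(s)-\CN(z';X,Y)(s)}_{-3\kappa}\lesssim s^{-2\sigma}|z-z'|_s .
\end{equation}
The heat flow estimate gives
\[
|\CP f|_t\lesssim\int_0^tk(t,s)\,s^{2\sigma}\norm{f(s)}_{-3\kappa}\dif s,
\qquad k(t,s):=t^\sigma(t-s)^{-\frac{1+5\kappa}2}s^{-2\sigma}.
\]
Both $\frac{1+5\kappa}2$ and $2\sigma$ are less than $1$, and $k$ is
homogeneous of degree $-1+\frac{\eta-7\kappa}2>-1$. So
$\int_0^tk(t,s)\dif s\lesssim t^{(\eta-7\kappa)/2}$, the operator
$\CP:\CY\to\CZ$ is bounded, and $\Theta:\CZ\times\bE\to\CZ$ is $C^2$.

For the same reasons, $k(t,\cdot)$ is bounded in $L^{1+\iota}(0,t)$ for some
$\iota>0$, uniformly in $t\le T$. By H\"older's inequality,
\[
\sup_{t\le T}\int_0^tk(t,s)e^{-M(t-s)}\dif s\to0\qquad\text{as }M\to\infty .
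\]
Fix a ball in $\CZ$ and a point $(X,Y)$. By~\eqref{eq:lip}, for large $M$ the
map $\Theta(\cdot\,;X,Y)$ is $\frac12$-Lipschitz on that ball for the
equivalent norm $\sup_te^{-Mt}|z|_t$. Therefore \eqref{eq:z} has at most one
solution in $\CZ$, and $\Id-D_z\Theta$ is invertible everywhere. By the
implicit function theorem, the set $O$ of those $(X,Y)$ for which \eqref{eq:z}
has a solution $z\in\CZ$ is open, and $z$ is a $C^2$ function on $O$. We define
$\Psi(X,Y):=\varphi(X,z)$.

\emph{--- Step 2: Identification.}
Let $X=Gh$, $Y=|\nabla X|^2-c$, $w=w_{h,c}$ and $z:=\varphi(-X,w)$. We must
show that $z$ belongs to $\CZ$ and solves~\eqref{eq:z}.

Since $\norm{\nabla P_t}_{\CH\to L^\ell}\lesssim t^{-1+1/\ell}$, the function
$\nabla(w-P_\cdot u_0)$ lies in $C_TL^\ell$ and depends continuously on $h$. In
addition, $\norm{\nabla P_tu_0}_{L^\infty}\lesssim t^{-(1-\eta)/2}$. Let
$\CN_h$ denote $\CN(z;X,Y)$ with all products taken pointwise. Then
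$t^{1-\eta}\CN_h(t)$ is bounded and continuous on $(0,T]$ with values in
$L^{\ell/2}$, and depends continuously on $h$, uniformly in $t$. As
$1-\eta<2\sigma$, the map $h\mapsto\CN_h\in\CY$ is continuous.

Suppose that $h$ is smooth. Then $w=\varphi(X,z)$ is a classical solution for
$t>0$. Using $\varphi_{az}=g'(\varphi)\varphi_z$, the chain rule gives
\begin{align*}
(\partial_t-\Delta)w={}&\varphi_z\,(\partial_t-\Delta)z-g(w)\Delta X
-(gg')(w)|\nabla X|^2\\
&-2g'(w)\varphi_z\nabla X\cdot\nabla z-\varphi_{zz}|\nabla z|^2 .
\end{align*}
The left-hand side equals $g(w)(m^2X-\Delta X)-c\,(gg')(w)$. Hence
$(\partial_t-\Delta)z=\CN_h$, that is,
$z=P_\cdot\varphi(-X,u_0)+\CP\CN_h$. In particular, $z\in\CZ$ and $z$
solves~\eqref{eq:z}.

For general $h$, take smooth $h_n\to h$. The corresponding $z_n$ converge to
$z$ in $\CX_T$, and they converge in $\CZ$ because $\CN_{h_n}$ converges in
$\CY$. We conclude by continuity of $\Theta$.
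\end{proof}

\subsection{The enhanced noise}

\begin{lemma}\label{lem:noise}
The pair $(X_\delta,Y_\delta):=\Lambda(\xi_\delta)-(0,\fc_\delta)$ converges in
$L^p(\Omega;\bE)$, for every $p<\infty$, to a limit $(X,Y)$. Set
$\Xi^\eps:=(\eps X,\eps^2Y)$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item $\Xi^\eps$ satisfies a large deviation principle with speed $\eps^{-2}$.
Its rate function $I$ is good, and is given by
$I(\Lambda(h))=\frac12\norm h^2$ and $I=\infty$ outside $\Lambda(\CH)$.
\item $\E\exp\big(c_0(\norm X_{1-\kappa}^2+\norm Y_{-3\kappa})\big)<\infty$ for
some $c_0>0$.
\item Almost surely on $\{\Xi^\eps\in O\}$, we have $T^\eps>T$ and
$\hat u^\eps=\Psi(\Xi^\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convergence is the periodic version of a computation in~\cite{HL}. The mean
\[
\E Y_\delta=\scal{\rho_\delta,G\rho_\delta}-\fc_\delta-m^2\norm{G\rho_\delta}^2
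\]
converges by~\eqref{eq:mass}. The fields $X_\delta$ and $Y_\delta-\E Y_\delta$
are stationary, so their Fourier coefficients are orthogonal in $L^2(\Omega)$.
By Wick's formula, their $n$-th coefficients converge in $L^2(\Omega)$ and have
second moments bounded, uniformly in $\delta$, by multiples of $(1+|n|)^{-4}$
and
\[
\sum_{k\in\Z^2}(1+|k|)^{-2}(1+|n-k|)^{-2}\lesssim(1+|n|)^{-2}\log(2+|n|),
\]
respectively. Thus their $j$-th Littlewood--Paley blocks converge pointwise in
$L^2(\Omega)$, with variances $\lesssim2^{-2j}$ and $\lesssim j+2$.
Hypercontractivity and the Besov embedding give convergence in
$L^p(\Omega;\bE)$.

Passing to the limit with the help of~\eqref{eq:cross}, we find for each
$h\in\CH$ that almost surely
\begin{equation}\label{eq:shift}
X(\xi+h)=X+Gh,\qquad Y(\xi+h)=Y+2\nabla Gh\cdot\nabla X+|\nabla Gh|^2 .
\end{equation}
So (i) follows from Proposition~\ref{prop:ldp}. The rate function is good
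because $\Lambda$ maps closed balls to compact sets. It is therefore bounded
away from zero on the closed set
$\{\norm X_{1-\kappa}^2+\norm Y_{-3\kappa}\ge1\}$, and the large deviation
upper bound for this set gives (ii).

By Proposition~\ref{prop:map}, $\Psi(\eps X_\delta,\eps^2Y_\delta)$ is the
solution of~\eqref{eq:gpam}. On $\{\Xi^\eps\in O\}$, it converges in
probability to $\Psi(\Xi^\eps)$. On this event, $\hat u^\eps$ thus agrees with
$\Psi(\Xi^\eps)\in\CX_T$ on $[0,T]\cap[0,T^\eps)$. It stays bounded there,
which forces $T^\eps>T$.
\end{proof}

\subsection{Integrating out the high modes}

We assume (A) from here on.

\begin{lemma}\label{lem:compact}
The functional $\FF$ attains its infimum on every closed affine subspace. Every
sequence with $\FF(h_n)\to\FF_*$ has a subsequence that converges in norm to a
point of $\CM$. In particular, $\CM$ is non-empty and compact.
\end{lemma}

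\begin{proof}
The map $h\mapsto F(w_h)=F(\Psi(\Lambda(h)))$ is bounded and weakly
sequentially continuous. So minimising sequences are bounded, and their weak
limit points are minimisers. Along a weakly convergent minimising sequence, the
norms converge to the norm of the limit, so the convergence is strong.
\end{proof}

\begin{lemma}\label{lem:LS}
For all large $n_0$, there is a bounded open $U\supset\Pi\CM$ such that the
following holds for $y$ in a neighbourhood of $\bar U$. The functional $\FF$
has a unique minimiser $h(y)$ on $y+\Pi^\perp\CH$, the map $y\mapsto h(y)$ is
$C^1$, $F$ is $C^2$ near $w_{h(y)}$, and $\norm{A^\perp_{h(y)}}\le\frac14$.
Moreover, $f$ is $C^2$ and, with $H:=\Id+A_{h(y)}$,
\begin{equation}\label{eq:schur}
D^2f(y)=\Pi H\Pi-\Pi H\Pi^\perp\big(\Id+A^\perp_{h(y)}\big)^{-1}\Pi^\perp H\Pi .
\end{equation}
\end{lemma}

\begin{proof}
Near the compact set $\CM$, the operators $A_h$ are compact and depend
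continuously on $h$ in operator norm. Also, $\Pi^\perp\to0$ strongly as
$n_0\to\infty$. Hence there is $s>0$ with the following property for all large
$n_0$: we have $\norm{\Pi^\perp h}<s/4$ on $\CM$, and for $h$ within distance
$s$ of $\CM$, the functional $F$ is $C^2$ near $w_h$ and
$\norm{A_h^\perp}\le\frac14$.

Let $s'<s/4$ and $\norm{y-\Pi h_0}<s'$ for some $h_0\in\CM$. Testing with
$y+\Pi^\perp h_0$ shows that the minimum of $\FF$ on $y+\Pi^\perp\CH$ tends to
$\FF_*$ as $s'\to0$, uniformly in such $y$. For small $s'$,
Lemma~\ref{lem:compact} then places every minimiser within $s/4$ of $\CM$, and
hence in the convex set
\[
\{y+k:\ k\in\Pi^\perp\CH,\ \norm k<s/2\}.
\]
This set lies within distance $s$ of $h_0$, so the Hessian of $\FF$ along it is
at least $\frac34$. The minimiser is therefore unique, and it is the only zero
of $\Pi^\perp\nabla\FF$ in the set. By the implicit function theorem, it is
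$C^1$ in $y$. Finally, $\nabla f(y)=\Pi\nabla\FF(h(y))$. Differentiating this
identity and $\Pi^\perp\nabla\FF(h(y))=0$ gives~\eqref{eq:schur}. We take $U$
to be the open $s'/2$-neighbourhood of $\Pi\CM$.
\end{proof}

Note that $h(\Pi h_0)=h_0$ for every $h_0\in\CM$, by uniqueness.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Set $\GG:=F\circ\Psi$ on $O$ and $\GG:=-\sup|F|$ outside $O$. This function is
bounded and lower semicontinuous. It is $C^2$ near the compact set
$\mathcal K:=\{\Lambda(h(y)):y\in\bar U\}$, so
\[
\omega(s):=\sup\big\{\norm{D^2\GG|_{e+e'}-D^2\GG|_e}:\
e\in\mathcal K,\ \norm{e'}_\bE\le s\big\}\to0\qquad\text{as }s\to0 .
\]
Fix $\vartheta\in(0,1]$ so small that $\omega(\vartheta)<\infty$, that the
$2\vartheta$-neighbourhood of $\mathcal K$ lies in $O$, and that $\GG$ is $C^2$
there. Step~4 imposes one more smallness condition on $\vartheta$.

\emph{--- Step 1: Localisation.}
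For $e=(e_1,e_2)\in\bE$, let $y(e):=(m^2-\Delta)\Pi e_1$. The set
\[
W:=\big\{e\in\bE:\ y(e)\in U,\ \norm{e-\Lambda(h(y(e)))}_\bE<\vartheta\big\}
\]
is open, and $\Lambda(\CM)\subset W\subset O$. Put
$J_W(\eps):=\E[e^{-\GG(\Xi^\eps)/\eps^2}\one_W(\Xi^\eps)]$. By
Lemma~\ref{lem:noise}(iii),
\[
0\le J(\eps)-J_W(\eps)\le
\E\big[e^{-\GG(\Xi^\eps)/\eps^2}\one_{\bE\setminus W}(\Xi^\eps)\big].
\]
Varadhan's bound~\eqref{eq:varadhan} and Lemma~\ref{lem:compact} give
\begin{equation}\label{eq:local}
\limsup_{\eps\to0}\eps^2\log\big(J(\eps)-J_W(\eps)\big)
\le-\inf\{\FF(h):\Lambda(h)\notin W\}<-\FF_* .
\end{equation}

\emph{--- Step 2: Conditioning and shifting.}
Define
\[
X^\perp:=\Pi^\perp X,\qquad
Y^\perp:=Y-2\nabla\Pi X\cdot\nabla X^\perp-|\nabla\Pi X|^2 .
\]
This pair is the limit of $\Lambda(\Pi^\perp\xi_\delta)-(0,\fc_\delta)$ in
every $L^p(\Omega;\bE)$, so it is independent of $\Pi\xi$. By
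Lemma~\ref{lem:noise}(ii), the random variable
$\zeta:=\norm{X^\perp}_{1-\kappa}^2+\norm{Y^\perp}_{-3\kappa}$ has a finite
exponential moment of some positive order. For $h\in\CH$, set
\[
e^{(1)}_h:=(X^\perp,\,2\nabla Gh\cdot\nabla X^\perp),\qquad
e^{(2)}:=(0,Y^\perp),\qquad e^\eps_h:=\eps e^{(1)}_h+\eps^2e^{(2)} .
\]
Then $\Xi^\eps=\Lambda(y)+e^\eps_y$ with $y=\eps\Pi\xi=y(\Xi^\eps)$.

We condition on $y\in U$ and write $h:=h(y)$ and $k:=\Pi^\perp h$. By
\eqref{eq:shift}, shifting $\Pi^\perp\xi$ by $k/\eps$ turns
$\Lambda(y)+e^\eps_y$ into $\Lambda(h)+e^\eps_h$. The Cameron--Martin theorem
contributes the factor $\exp(-\xi(k)/\eps-\norm k^2/2\eps^2)$. Since
$f(y)=\GG(\Lambda(h))+\frac12\norm y^2+\frac12\norm k^2$, we obtain
\begin{equation}\label{eq:JW}
J_W(\eps)=(2\pi\eps^2)^{-N/2}\int_Ua_\eps(y)\,e^{-f(y)/\eps^2}\dif y,\qquad
a_\eps(y):=\E\big[e^{-\CR_\eps}\one_{\norm{e^\eps_h}_\bE<\vartheta}\big],
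\end{equation}
where
\[
\CR_\eps:=\eps^{-2}\big[\GG(\Lambda(h)+e^\eps_h)-\GG(\Lambda(h))
+\eps\,\xi(k)\big].
\]

\emph{--- Step 3: The Taylor coefficients.}
In this step, all derivatives of $\GG$ are taken at $\Lambda(h)$. For
$l\in\CH$, we have $D\Lambda|_h[l]=(Gl,2\nabla Gh\cdot\nabla Gl)$. Since $h$
minimises $\FF$ on $y+\Pi^\perp\CH$,
\[
D\GG\big[D\Lambda|_h[l]\big]=-\scal{k,l},\qquad l\in\Pi^\perp\CH .
\]
Taking $l=\Pi^\perp\xi_\delta$ and letting $\delta\to0$ gives
\begin{equation}\label{eq:first}
D\GG[e^{(1)}_h]=-\xi(k)\quad\text{almost surely.}
\end{equation}
Next, we differentiate $\GG(\Lambda(h)-(0,c))=F(w_{h,c})$ twice in $h$, and
separately once in $c$. With Lemma~\ref{lem:det} and~\eqref{eq:V}, this yields
\[
A_h[l,l]=D^2\GG\big[D\Lambda|_h[l],D\Lambda|_h[l]\big]
+2D\GG\big[(0,|\nabla Gl|^2)\big],\qquad
2D\GG[(0,1)]=\int V_h .
\]
It follows that, in $L^2(\Omega)$,
\begin{equation}\label{eq:Qdef}
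Q_h:=D^2\GG[e^{(1)}_h,e^{(1)}_h]+2D\GG[e^{(2)}]
=\lim_{\delta\to0}\Big(A_h^\perp[\xi_\delta,\xi_\delta]
-\fc_\delta\int V_h\Big).
\end{equation}
Let $M_\delta$ denote convolution with $\rho_\delta$, and $I_2$ the double
Wiener--It\^o integral. In the Fourier basis, one reads off
$\Tr(M_\delta^*L_hM_\delta)=\scal{\rho_\delta,G\rho_\delta}\int V_h$. The
expression under the limit in~\eqref{eq:Qdef} therefore equals
\[
I_2(M_\delta^*A_h^\perp M_\delta)
+\Tr\big(M_\delta^*(A_h^\perp-L_h)M_\delta\big)
+\big(\scal{\rho_\delta,G\rho_\delta}-\fc_\delta\big)\int V_h .
\]
The operator $A_h-A_h^\perp$ has finite rank, so Section~\ref{sec:hessian}
gives $A_h^\perp\in\fS_2$ and $A_h^\perp-L_h\in\fS_1$. Both $M_\delta$ and
$M_\delta^*$ tend strongly to $\Id$. Using~\eqref{eq:mass}, we conclude that
\begin{equation}\label{eq:Q}
Q_h=I_2(A_h^\perp)+\Tr(A_h^\perp-L_h).
\end{equation}
By Proposition~\ref{prop:chaos} and Lemma~\ref{lem:Det}, we have
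$\E e^{-Q_h/2}=a(y)$.

The definition in~\eqref{eq:Qdef} shows that $y\mapsto Q_{h(y)}\in L^2(\Omega)$
is continuous on $\bar U$. By~\eqref{eq:Q}, so are $A^\perp_{h(y)}\in\fS_2$ and
$\Tr(A_{h(y)}^\perp-L_{h(y)})$. Since $\norm{A^\perp_{h(y)}}\le\frac14$,
Proposition~\ref{prop:chaos} shows that $a$ is positive and continuous on
$\bar U$, and that
\begin{equation}\label{eq:expQ}
\sup_{y\in\bar U}\E\,e^{-Q_{h(y)}}<\infty .
\end{equation}

\emph{--- Step 4: The remainder.}
The constants in this step do not depend on $y$, $\eps$ or $\vartheta$. By
\eqref{eq:cross}, we have $\norm{e_h^{(1)}}_\bE\lesssim\norm{X^\perp}_{1-\kappa}
\le\sqrt\zeta$, and clearly $\norm{e^{(2)}}_\bE\le\zeta$. On the event
$\{\norm{e^\eps_h}_\bE<\vartheta\}$, the first component gives
$\eps\norm{X^\perp}_{1-\kappa}<\vartheta$, and the second then gives
$\eps^2\norm{Y^\perp}_{-3\kappa}\lesssim\vartheta$. Thus
$\eps^2\zeta\lesssim\vartheta$ and $\norm{e^\eps_h}_\bE\lesssim\eps\sqrt\zeta$
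there. On the same event, Taylor's formula and~\eqref{eq:first} yield
\begin{align*}
\big|\CR_\eps-\tfrac12Q_h\big|
&\lesssim\eps\norm{e^{(1)}_h}_\bE\norm{e^{(2)}}_\bE
+\eps^2\norm{e^{(2)}}_\bE^2
+\eps^{-2}\omega(\norm{e_h^\eps}_\bE)\norm{e_h^\eps}_\bE^2\\
&\lesssim\big(\eps\sqrt\zeta+\omega(\norm{e_h^\eps}_\bE)\big)\,\zeta
\lesssim\big(\sqrt\vartheta+\omega(\vartheta)\big)\,\zeta .
\end{align*}
Conversely, the event occurs for all $y$ as soon as $\eps^2\zeta$ is small
enough. Hence
\[
\Big|e^{-(\CR_\eps-Q_h/2)}\one_{\norm{e^\eps_h}_\bE<\vartheta}-1\Big|
\le\psi_\eps(\zeta)
\]
for functions $\psi_\eps$ that do not depend on $y$, tend to $0$ pointwise, and
satisfy $\psi_\eps(\zeta)\le\exp(C(\sqrt\vartheta+\omega(\vartheta))\zeta)$. We
choose $\vartheta$ so small that this last bound is square integrable. The
Cauchy--Schwarz inequality, \eqref{eq:expQ} and dominated convergence give
\[
\sup_{y\in U}|a_\eps(y)-a(y)|\lesssim\big(\E\,\psi_\eps(\zeta)^2\big)^{1/2}\to0 .
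\]
As $\inf_Ua>0$, \eqref{eq:JW} shows that \eqref{eq:reduction} holds with $J_W$
in place of $J$. Finally, $f$ is continuous and attains its minimum $\FF_*$ in
$U$, so $\eps^2\log J_W(\eps)\to-\FF_*$. By~\eqref{eq:local}, it follows that
$J(\eps)/J_W(\eps)\to1$.
\end{proof}

\subsection{Integrating out the low modes}

It remains to evaluate the integral in~\eqref{eq:reduction} under (MB) and to
remove the projection $\Pi$ from the answer. We write $\det'$ for the product
of the non-zero eigenvalues of a symmetric matrix.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Lemma~\ref{lem:compact} together with Propositions~\ref{prop:q}
and~\ref{prop:singular}. Now assume (MB).

\emph{--- Step 1: The finite-dimensional integral.}
The restriction of $\Pi$ to $\CM$ has the $C^1$ left inverse $y\mapsto h(y)$.
So $\Pi\CM$ is a compact $C^1$ submanifold of dimension $d$, and it is the set
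of minimisers of $f$ on $\bar U$. By~\eqref{eq:schur}, for $h\in\CM$,
\[
\ker D^2f(\Pi h)=\Pi\ker(\Id+A_h)=T_{\Pi h}(\Pi\CM).
\]
We claim that
\begin{equation}\label{eq:fd}
\int_Ua\,e^{-f/\eps^2}\dif y=(1+o(1))\,(2\pi\eps^2)^{\frac{N-d}2}
e^{-\FF_*/\eps^2}\int_{\Pi\CM}a\,({\det}'D^2f)^{-1/2}\dif\!\vol .
\end{equation}
This is classical, but we check it because $f$ is only $C^2$. The complement of
any neighbourhood of $\Pi\CM$ is exponentially negligible. By a partition of
unity, we may work near one point of $\Pi\CM$, in orthonormal coordinates
$(s,t)\in\R^d\times\R^{N-d}$ tangent and normal to $\Pi\CM$ at that point.
There, $\Pi\CM$ is a $C^1$ graph $t=\gamma(s)$ and $\partial_t^2f$ is uniformly
positive. Substitute $t=\gamma(s)+\eps t'$. Dominated convergence
gives~\eqref{eq:fd}, with the last integral replaced by
$\int a\,(\det\partial_t^2f)^{-1/2}\dif s$, evaluated on the graph. Since
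$D^2f$ annihilates the tangent spaces of the graph, we have
$D^2f=\Gamma^*(\partial_t^2f)\Gamma$ there, with $\Gamma:=(-\gamma'(s),\Id)$.
Hence
\[
{\det}'D^2f=\det(\partial_t^2f)\,\det(\Id+\gamma'\gamma'^*).
\]
The last factor is the square of the volume density of the graph, which
proves~\eqref{eq:fd}.

\emph{--- Step 2: Combining the determinants.}
Fix $h\in\CM$, and write $H:=\Id+A_h$, $K:=K_h$ and $y:=\Pi h$. Let $K'$ be the
orthogonal projection onto $\Pi T_h\CM$. The Schur complement of $H+K'$ on
$\Pi\CH$ is $D^2f(y)+K'$, whose determinant is $\det'D^2f(y)$. Block
elimination and Lemma~\ref{lem:Det} give
\begin{equation}\label{eq:block}
\Det_h(H+K')=\Det_h(\Id+A_h^\perp)\,{\det}'D^2f(y).
\end{equation}
For $t>0$, the operator $H+tK$ is invertible, and $t(H+tK)^{-1}\to K$ in norm
as $t\to0$. Applying Lemma~\ref{lem:Det} twice, we get
\begin{align*}
\Det_h(H+tK+K')&=\det\big(\Id+K'(H+tK)^{-1}\big)\,t^d\,\Det_h(H+K)\\
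&={\det}_{\Pi T_h\CM}\big(t\,\Id+tK'(H+tK)^{-1}K'\big)\,\Det_h(H+K).
\end{align*}
As $t\to0$, the first factor tends to $\det_{\Pi T_h\CM}(K'KK')$. Since
$K'=\Pi$ on $T_h\CM$, this limit is $j(h)^2$, where $j(h)$ is the Jacobian of
$\Pi:\CM\to\Pi\CM$ at $h$. Thus $\Det_h(H+K')=j(h)^2\Det_h(H+K)$. Together
with~\eqref{eq:block}, this gives
\[
a(y)\,({\det}'D^2f(y))^{-1/2}\,j(h)=\Det_h(\Id+A_h+K_h)^{-1/2}.
\]
The left-hand side is positive and continuous on $\CM$. Part (ii) now follows
from \eqref{eq:reduction}, \eqref{eq:fd} and the substitution $y=\Pi h$.

\emph{--- Step 3: The non-degenerate case.}
Under (H1)--(H4), we have $d=0$ and $K_\sh=0$. By (ii) and Lemma~\ref{lem:Det},
\[
a_0^{-2}=\Det_\sh(\Id+A_\sh)
={\det}_2(\Id+A_\sh)\,e^{\Tr(A_\sh-\tilde A_\sh)+\Tr(\tilde A_\sh-L_\sh)}.
\]
By Proposition~\ref{prop:singular}, this is \eqref{eq:klose} with $\lambda$ as
in~\eqref{eq:lambda}. Since \eqref{eq:klose} determines $\lambda$, the last
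assertion of (iii) follows as well.
\end{proof}

\section{The spectrum of the Hessian}\label{sec:spectrum}

For a compact self-adjoint operator $B$ with eigenvalues $\nu_j(B)$ and for
$\tau>0$, set
\[
n_\pm(\tau;B):=\#\{j:\pm\nu_j(B)>\tau\},\qquad
\ft(\tau;B):=\sum_j\sgn(\nu_j(B))\,\big(|\nu_j(B)|-\tau\big)_+,
\]
and $n:=n_++n_-$. We complexify $\CH$, which does not change these quantities.
Theorem~\ref{thm:spectral} will follow from the next statement, in which gPAM
plays no role.

\begin{proposition}\label{prop:szego}
Let $V\in\CH$ be real, let $R\in\fS_1$ be self-adjoint, and set $B:=L[V]+R$. As
$\tau\downarrow0$,
\begin{align}
\tau\,n_\pm(\tau;B)&=\frac1{4\pi}\int V_\pm+o(1),\label{eq:sz1}\\
\ft(\tau;B)&=\frac1{4\pi}\int V\Big(\log\frac{|V|}{\mu\tau}-1\Big)+\Tr R+o(1).
\label{eq:sz2}
\end{align}
\end{proposition}

\subsection{Two perturbation lemmas}

\begin{lemma}\label{lem:pert}
Let $B,B_0,B_1$ be compact and self-adjoint, with $\rank B_0\le M$ and
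$\norm{B_1}\le\theta\tau$ for some $\theta\le\frac12$. Then $B':=B+B_0+B_1$
satisfies
\begin{gather*}
n_\pm((1+\theta)\tau;B)-M\le n_\pm(\tau;B')\le n_\pm((1-\theta)\tau;B)+M,\\
|\ft(\tau;B')-\ft(\tau;B)-\Tr B_0|\le\theta\tau\,n(\tau/2;B)+2\tau M .
\end{gather*}
\end{lemma}

\begin{proof}
The first line follows from the min-max principle. For the second, compress all
operators to an exhausting sequence of finite-dimensional subspaces containing
the range of $B_0$. This increases neither $\norm{B_1}$ nor $n(\tau/2;B)$, and
$\ft(\tau;\cdot)$ is continuous in operator norm on compact self-adjoint
operators. We may thus assume that the dimension is finite.

Adding $B_1$ moves each ordered eigenvalue by at most $\theta\tau$. Eigenvalues
of $B$ in $[-\tau/2,\tau/2]$ contribute to $\ft$ neither before nor after this
move. So $\ft$ changes by at most $\theta\tau\,n(\tau/2;B)$.

Next, $\ft(\tau;\cdot)=\Tr(\cdot)-\Tr\psi(\cdot)$, where
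$\psi(s):=\max\{-\tau,\min\{s,\tau\}\}$ is non-decreasing with oscillation
$2\tau$. By interlacing of eigenvalues, a self-adjoint perturbation of rank one
changes $\Tr\psi$ by at most $2\tau$. Adding $B_0$ therefore changes $\ft$ by
$\Tr B_0$, up to an error of at most $2\tau M$.
\end{proof}

\begin{lemma}\label{lem:decomp}
For each integer $M\ge1$, there are the following decompositions into compact
self-adjoint operators.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item A self-adjoint $R\in\fS_1$ equals $B_0+B_1$ with $\rank B_0\le M$, where
$M\norm{B_1}\to0$ and $\Tr B_0\to\Tr R$ as $M\to\infty$.
\item For real $V\in\CH$, we have $L[V]=B_0+B_1$ with
\[
\rank B_0\le3M,\qquad\norm{B_1}\le\frac{C\norm V}M,\qquad
\Big|\Tr B_0-\frac{\log M}{4\pi}\int V\Big|\le C\norm V,
\]
where $C\ge1$ depends only on $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $B_0$ be the spectral part of $R$ belonging to its $M$ eigenvalues
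of largest modulus. The $M$-th term of a summable non-increasing sequence is
$o(1/M)$, which gives the claim.

For (ii), list the exponentials $e^{2\pi in\cdot x}$ in order of increasing
$|n|$. By lattice point counting, the corresponding eigenvalues of $G$ are
$G_j=(4\pi j)^{-1}+O(j^{-3/2})$. Let $\Pi_M$ project onto the first $M$
exponentials, and put $L':=\Pi_M^\perp L[V]\Pi_M^\perp$. Then $L[V]-L'$ has
rank at most $2M$. Since the exponentials have modulus one,
\begin{gather*}
\Tr(L[V]-L')=\sum_{j\le M}G_j\int V
=\Big(\frac{\log M}{4\pi}+O(1)\Big)\int V,\\
\norm{L'}_{\fS_2}\le\norm{VG\Pi_M^\perp}_{\fS_2}
=\norm V\Big(\sum_{j>M}G_j^2\Big)^{1/2}\lesssim M^{-1/2}\norm V .
\end{gather*}
Let $B_1$ be $L'$ with its $M$ eigenvalues of largest modulus set to zero. Then
$\norm{B_1}\le M^{-1/2}\norm{L'}_{\fS_2}$ and
$|\Tr(L'-B_1)|\le M^{1/2}\norm{L'}_{\fS_2}$. We take $B_0:=L[V]-B_1$.
\end{proof}

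\subsection{The constant term in the sum of eigenvalues}

We compute the case $V=1$ directly. Translation invariance then gives the case
of step functions, and the general case follows by approximation.

\begin{proof}[Proof of Proposition~\ref{prop:szego}]
\emph{--- Step 1: Trace-class perturbations.}
Let $B$ be any compact self-adjoint operator for which $\tau n_\pm(\tau;B)$
have finite limits, and let $R\in\fS_1$ be self-adjoint. Fix
$\theta\in(0,\frac12]$, and decompose $R$ as in Lemma~\ref{lem:decomp}(i) with
$M=\lceil\theta/\tau\rceil$. For small $\tau$ we have
$\norm{B_1}\le\theta\tau$, so Lemma~\ref{lem:pert} applies. Let $\tau\to0$ and
then $\theta\to0$. We find that $\tau n_\pm(\tau;B+R)$ have the same limits,
and that
\[
\ft(\tau;B+R)-\ft(\tau;B)\to\Tr R .
\]
In particular, it is enough to prove the proposition for $R=0$.

\emph{--- Step 2: The case $V=1$.}
Here $L[V]=G$. Lattice point counting gives $\tau n_+(\tau;G)\to1/4\pi$, and
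\eqref{eq:mu} gives
\[
\ft(\tau;G)=\sum_{G_j>\tau}G_j-\tau n_+(\tau;G)
=\frac1{4\pi}\Big(\log\frac1{\mu\tau}-1\Big)+o(1).
\]

\emph{--- Step 3: Step functions.}
Divide $\T^2$ into $k^2$ congruent squares $Q_i$, and let
$V=\sum_iv_i\one_{Q_i}$. The non-negative operators
$G^{(i)}:=\one_{Q_i}G\one_{Q_i}$ act on mutually orthogonal subspaces. They are
unitarily equivalent to one another by translation. We have
\[
L[\one_{Q_i}]-G^{(i)}
=\tfrac12\big(\one_{Q_i}G\one_{Q_i^c}+\one_{Q_i^c}G\one_{Q_i}\big),
\qquad\one_{Q_i}G\one_{Q_i^c}=-\one_{Q_i}[G,\one_{Q_i}].
\]
By Lemma~\ref{lem:schatten}(iv), this difference is trace class. Its trace is
zero because it is off-diagonal. Hence
\begin{equation}\label{eq:blocks}
L[V]-\bigoplus_iv_iG^{(i)}\quad\text{is trace class with trace zero.}
\end{equation}
First take all $v_i=1$. The $k^2$ summands have the same spectrum, so Steps~1
and~2 give
\[
\tau n_+(\tau;G^{(i)})\to\frac{|Q_i|}{4\pi},\qquad
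\ft(\tau;G^{(i)})=\frac{|Q_i|}{4\pi}\Big(\log\frac1{\mu\tau}-1\Big)+o(1).
\]
For $v\ne0$, we have
\[
n_{\sgn v}(\tau;vG^{(i)})=n_+(\tau/|v|;G^{(i)}),\qquad
\ft(\tau;vG^{(i)})=v\,\ft(\tau/|v|;G^{(i)}).
\]
Sum over $i$, and use \eqref{eq:blocks} and Step~1 once more. This proves
\eqref{eq:sz1} and~\eqref{eq:sz2} for $L[V]$.

\emph{--- Step 4: General potentials.}
Fix $\theta\in(0,\frac12]$. Choose a step function $V'$ as in Step~3 with
$\norm{V-V'}\le\theta^2/C$, where $C$ is the constant of
Lemma~\ref{lem:decomp}(ii). Decompose $L[V-V']$ by that lemma, with
$M=\lceil\theta/\tau\rceil$. Then $\norm{B_1}\le\theta\tau$ and, for
$\tau\le\theta$,
\[
\Tr B_0=\frac1{4\pi}\log\frac1\tau\int(V-V')+O(\theta^2|\log\theta|).
\]
We apply Lemma~\ref{lem:pert} to $L[V']$ and use Step~3. This gives
\[
\limsup_{\tau\downarrow0}
\Big|\tau n_\pm(\tau;L[V])-\frac1{4\pi}\int V_\pm\Big|
\lesssim\theta\,(1+\norm V)
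\]
as well as
\begin{multline*}
\limsup_{\tau\downarrow0}
\Big|\ft(\tau;L[V])-\frac1{4\pi}\int V\Big(\log\frac{|V|}{\mu\tau}-1\Big)\Big|\\
\lesssim\theta\,(1+\norm V)+\Big|\int V\log|V|-\int V'\log|V'|\Big| .
\end{multline*}
The function $s\log|s|$ is continuous and bounded in modulus by $1+s^2$, so
$V\mapsto\int V\log|V|$ is continuous on $\CH$. Both right-hand sides therefore
vanish as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Since $A_h-L_h\in\fS_1$, the Weyl law~\eqref{eq:weyl} is~\eqref{eq:sz1}. It
implies $\sum_j|\nu_j|=\infty$ if $V_h\ne0$. If $V_h=0$, then $L_h=0$ and
$A_h\in\fS_1$.

The operator $B:=A_h+K_h$ has the same eigenvalues as $A_h$, except that $-1$
is replaced by $0$. By Proposition~\ref{prop:szego},
\begin{align*}
\sum_{|\nu_j|>\tau,\ \nu_j\ne-1}\nu_j
&=\ft(\tau;B)+\tau n_+(\tau;B)-\tau n_-(\tau;B)\\
&=\frac1{4\pi}\int V_h\log\frac{|V_h|}{\mu\tau}+\Tr(B-L_h)+o(1).
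\end{align*}
The product of $(1+\nu_j)e^{-\nu_j}$ over the same indices converges to
$\det_2(\Id+B)$. Hence the limit in~\eqref{eq:spectral} exists and equals
$\det_2(\Id+B)\,e^{\Tr(B-L_h)}$. By Lemma~\ref{lem:Det}, this is
$\Det_h(\Id+B)$.
\end{proof}

\appendix

\section{Background on Besov spaces and Gaussian analysis}\label{app}

\begin{proposition}[Besov spaces on $\T^2$]\label{prop:besov}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item For $p_1\le p_2$ and $q_1\le q_2$, we have
$B^\alpha_{p_1,q_1}\hookrightarrow B^{\alpha-2(1/p_1-1/p_2)}_{p_2,q_2}$.
\item For $\beta>0$, the space $\CC^\beta$ is an algebra. If $-\beta<\alpha<0$,
multiplication is continuous from
$B^\alpha_{\infty,\infty}\times B^\beta_{p,\infty}$ to $B^\alpha_{p,\infty}$.
\item For $\alpha\le\beta$ and $0<t\le T$, we have
$\norm{P_tf}_\beta\lesssim t^{-(\beta-\alpha)/2}\norm f_\alpha$.
\item For $b\in C^5(\R^2)$, the map $(f_1,f_2)\mapsto b(f_1,f_2)$ is $C^2$ from
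$\CC^\eta\times\CC^\eta$ to $\CC^\eta$, and Lipschitz on bounded sets. The same
holds with $\CX_T$ in place of $\CC^\eta$.
\end{enumerate}
\end{proposition}

For (i)--(iii), see \cite[Chap.~2]{BCD} and \cite[App.~B]{Kl}. Part (iv)
follows from Taylor's formula and the algebra property.

\begin{proposition}[Large deviations for Wiener chaos
{\cite[Sec.~3]{HW}}]\label{prop:ldp}
For $i=1,2$, let $\Phi_i(\xi)$ take values in a separable Banach space and
belong to the sum of the Wiener chaoses of order at most $i$. Let
$\Phi_i^{\mathrm{top}}$ be its component of order $i$. Then
$(\eps\Phi_1,\eps^2\Phi_2)$ satisfies a large deviation principle with speed
$\eps^{-2}$ and rate function
\[
I(e_1,e_2)=\inf\big\{\tfrac12\norm h^2:\ h\in\CH,\
\E\,\Phi_i^{\mathrm{top}}(\xi+h)=e_i\ \text{for}\ i=1,2\big\}.
\]
\end{proposition}

We combine this with Varadhan's upper bound \cite[Lem.~4.3.6]{DZ}. If
$\Xi^\eps$ satisfies a large deviation principle with good rate function $I$,
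if $\GG$ is bounded and lower semicontinuous, and if $W$ is open, then
\begin{equation}\label{eq:varadhan}
\limsup_{\eps\to0}\eps^2\log
\E\big[e^{-\GG(\Xi^\eps)/\eps^2}\one_{\Xi^\eps\notin W}\big]
\le-\inf_{e\notin W}\big(\GG(e)+I(e)\big).
\end{equation}
To obtain this form, replace $\GG$ on $W$ by a large constant and let that
constant tend to infinity.

\begin{proposition}[The second chaos
{\cite[Chap.~6]{Ja}, \cite[Chap.~9]{Si}}]\label{prop:chaos}
Let $B\in\fS_2$ be symmetric with eigenvalues $\nu_j$. Then
\[
{\det}_2(\Id+B):=\det\big((\Id+B)e^{-B}\big)=\prod_j(1+\nu_j)e^{-\nu_j}
\]
is continuous in $B\in\fS_2$. We have $\E I_2(B)=0$ and
$\E I_2(B)^2=2\norm B_{\fS_2}^2$. If all $\nu_j>-1$, then
$\E e^{-I_2(B)/2}=\det_2(\Id+B)^{-1/2}$.
\end{proposition}

\end{document}
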